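\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Lev}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks[2]

\title{The Bergman distance on pseudoconvex domains in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex domain with $C^3$ boundary, with no assumption on the type. We prove that the Bergman distance from a fixed point is at least a constant times $\log(1/\delta_\Omega)/\log\log\log(1/\delta_\Omega)$. This replaces the double logarithm in B\l ocki's estimate by a triple logarithm. The proof rests on a Hardy inequality along complex tangential spirals, from which we deduce that each normalized Bergman kernel is concentrated in a narrow range of boundary distances. We also determine the Bergman kernel on the diagonal of every such domain up to powers of $\log(1/\delta_\Omega)$. An example shows that the distance estimate fails for the Kobayashi distance.
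\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain with Bergman kernel $K_\Omega(\cdot,\cdot)$, and write
\[
K_\Omega(p)=K_\Omega(p,p),\qquad k_p=K_\Omega(\cdot,p)/\sqrt{K_\Omega(p)}.
\]
The Levi form of $\log K_\Omega$ is the Bergman metric. We denote its distance function by $d_{B,\Omega}$, and the Euclidean distance to $\partial\Omega$ by $\delta=\delta_\Omega$.

Suppose that $\Omega$ is pseudoconvex with $C^2$ boundary. Diederich--Ohsawa \cite{DO95} proved that $d_{B,\Omega}(p_0,p)\ge c\log\log(1/\delta(p))$ near $\partial\Omega$. They asked whether smoothly bounded pseudoconvex domains satisfy
\begin{equation}\label{eq:DO}
d_{B,\Omega}(p_0,p)\ge c\log(1/\delta(p)).
\end{equation}
B\l ocki \cite{B05} obtained
\begin{equation}\label{eq:Blocki}
d_{B,\Omega}(p_0,p)\ge c\,\frac{\log(1/\delta(p))}{\log\log(1/\delta(p))}.
\end{equation}
Chen \cite{C17} extended \eqref{eq:Blocki} to domains of positive hyperconvexity index. Chen--Xiong \cite{CX26} recently found a lower bound on every bounded hyperconvex domain, which for smooth domains is again \eqref{eq:Blocki}. The analogue of \eqref{eq:DO} for the K\"ahler--Einstein distance is due to Zimmer \cite{Z20}. We know of no improvement of \eqref{eq:Blocki} for general smooth pseudoconvex domains in any dimension $n\ge2$. Our main result is such an improvement for $n=2$.

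\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex domain with $C^3$ boundary and let $p_0\in\Omega$. There is $c>0$ such that
\begin{equation}\label{eq:main}
d_{B,\Omega}(p_0,p)\ge c\,\frac{\log(1/\delta(p))}{\log\log\log(1/\delta(p))}
\end{equation}
for all $p$ sufficiently close to $\partial\Omega$.
\end{theorem}

The denominator in \eqref{eq:Blocki} reflects the fact that the measure $|k_p|^2dV$ is concentrated where $\delta$ equals $\delta(p)$ up to a power of $\log(1/\delta(p))$. We show that a power of $\log\log(1/\delta(p))$ suffices, once $\delta(p)$ is replaced by the correct level.

\begin{theorem}\label{thm:mass}
Let $\Omega$ be as in Theorem~\ref{thm:main}. For $p$ close to $\partial\Omega$, put $L=\log(1/\delta(p))$. There is a number $\sigma(p)\in[\delta(p)/(2L),\delta(p)]$ such that
\[
\int_{\{|\log(\delta/\sigma(p))|>C\log\log L\}}|k_p|^2\,dV\le\frac{C}{\log L},
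\]
where $C$ depends only on $\Omega$.
\end{theorem}

For this we need the size of $K_\Omega(p)$. Choose affine unitary coordinates in which $p=(0,i\delta(p))$, the nearest boundary point is $0$, and $\Omega$ is locally $\{\Im w>\phi(z,\Re w)\}$. For $|z|\le c_0$, the segment $[0,z]$ lifts to a complex tangential curve in $\partial\Omega$ starting at $0$. Let $\Theta_p(z)$ be the Levi form at its endpoint, normalized as in \S\,\ref{sec:coordinates}. If $\phi$ depends only on $z$, then $\Theta_p=\Delta\phi/2\pi$. Define
\[
R(p)=\max\Big\{t\le c_0:\int_{|z|<t}\Theta_p(z)\log\frac{t}{|z|}\,dA(z)\le\delta(p)\Big\}.
\]

\begin{theorem}\label{thm:kernel}
With $\Omega$, $p$ and $L$ as in Theorem~\ref{thm:mass},
\[
\frac{L^{-C}}{\delta(p)^2R(p)^2}\le K_\Omega(p)\le\frac{L^{C}}{\delta(p)^2R(p)^2}.
\]
\end{theorem}

For domains of finite type, an estimate of this form without logarithms is due to Catlin \cite{Ca89}. In general the integral defining $R(p)$ has no doubling property, and no polynomial model is available.

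The next example shows that \eqref{eq:main} has no analogue for the Kobayashi distance $d_{K,\Omega}$. It also shows that a power of $\log(1/\delta)$ cannot be avoided in the localization of sublevel sets of the pluricomplex Green function $g_\Omega$, on which \eqref{eq:Blocki} is based.

\begin{theorem}\label{thm:example}
There are a bounded pseudoconvex domain $\Omega\subset\C^2$ with $C^\infty$ boundary and points $p_j,q_j\to\partial\Omega$ such that, with $L_j=\log(1/\delta(p_j))$,
\[
d_{K,\Omega}(p_0,p_j)\le C\frac{L_j}{\log L_j},\qquad g_\Omega(p_j,q_j)\le-\log2,\qquad \frac{\delta(q_j)}{\delta(p_j)}\ge c\frac{L_j}{\log L_j}.
\]
In particular, $d_{B,\Omega}(p_0,p_j)/d_{K,\Omega}(p_0,p_j)\to\infty$.
\end{theorem}

The dimension enters the proof as follows. By pseudoconvexity, the complex tangential lift of a loop in the $z$-plane fails to close up when the loop surrounds some Levi mass. Hence the lifts of a fan of logarithmic spirals have small overlap, although the spirals themselves cross many times. This gives a Hardy inequality with constant $\log L$, where straight rays would give $L$. We convert it into bounded plurisubharmonic functions with large Hessian, which are used for both Theorem~\ref{thm:kernel} and Theorem~\ref{thm:mass}.

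Several ideas are borrowed. The division of a Green sublevel set into a boundary part and an interior part of small capacity is taken from \cite{CX26}. The convexity argument in Lemma~\ref{lem:convex} follows Berndtsson--Lempert \cite{BL16}. Bounded plurisubharmonic functions on boundary layers go back to Catlin \cite{Ca89}, and radii defined by the mass of the Levi form appear in Christ \cite{Ch91}. Monotonicity of holonomy is familiar from the theory of confoliations \cite{ET98}. For Hartogs domains the effect of holonomy is the Aharonov--Bohm effect studied in \cite{CF05}.

Theorem~\ref{thm:main} falls short of \eqref{eq:DO} by the triple logarithm, and we do not claim that \eqref{eq:main} is optimal.

\section{Horizontal curves and adapted coordinates}\label{sec:coordinates}

In \S\S\,\ref{sec:coordinates}--\ref{sec:distance}, $\Omega$ is as in Theorem~\ref{thm:main}, $L$ is a large parameter, and all constants depend only on $\Omega$. We write $\Lev f$ for the Levi form of $f$ and $D_t=\{|z|<t\}$. Fix a smooth radial function $0\le\chi\le1$ with support in $D_1$ and $\chi=1$ on $D_{1/2}$.

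A \emph{patch} is a system of affine unitary coordinates $(z,w)$, $w=x+iy$, on a ball in which $\Omega$ is given by
\[
r=\phi(z,x)-y<0,\qquad |\nabla\phi|\le1/100,\quad\|\phi\|_{C^3}\le C.
\]
When we work at a point $q$ near $\partial\Omega$, the patch contains $B(q,10c_0)$, where $c_0$ is small and fixed. Finitely many patches suffice for all $q$. The coordinates used to define $R(p)$ are also allowed. Near $q$ we have $\delta\le-r\le\frac32\delta$ on $\Omega$.

Put $Z=\partial_z+b\partial_w$ with $b=-r_z/r_w$, and $\Theta=\frac2\pi\Lev r(Z)$. Then $\Theta$ is a nonnegative $C^1$ function of $(z,x)$, and
\begin{equation}\label{eq:levi}
\Lev r\ge\tfrac\pi2\Theta|dz|^2-C|dz||\partial r|-C|\partial r|^2.
\end{equation}
Write $z=z_1+iz_2$. On functions of $(z,x)$ we have $Z=\frac12(X_1-iX_2)$, where $X_j=\partial_j+a_j(z,x)\partial_x$ and $a_j\in C^2$. Expanding $Z\bar Zr=0$ gives
\begin{equation}\label{eq:bracket}
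Z\bar b=-\frac{\pi\Theta}{2r_{\bar w}},\qquad [X_1,X_2]=-\frac{2\pi\Theta}{1+\phi_x^2}\,\partial_x.
\end{equation}
Set $\nabla_b=(X_1,X_2)$ and $\vartheta=dx-a_1dz_1-a_2dz_2$. A curve in $(z,x)$-space is \emph{horizontal} if $\vartheta$ vanishes along it. Over a plane curve of bounded length, the final height of the horizontal lift has derivative $\asymp1$ with respect to the initial height.

Let $(z(t,\beta),x(t,\beta))$ be a family of horizontal curves of bounded length with a common initial point, and suppose that $J=\det(\partial_tz,\partial_\beta z)\ge0$. By \eqref{eq:bracket},
\[
\partial_t\,\vartheta(\partial_\beta)=d\vartheta(\partial_t,\partial_\beta)=\frac{2\pi\Theta J}{1+\phi_x^2}+O(|\partial_tz|)\,\vartheta(\partial_\beta).
\]
Solving this linear equation, we obtain
\begin{equation}\label{eq:variation}
\vartheta(\partial_\beta)\asymp\int_0^t\Theta J\,dt'.
\end{equation}

Given $q$, translate so that $z(q)=0$. Let $\hat x(z)$ be the final height of the lift of $[0,z]$ starting at $x(q)$. Put
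\begin{gather*}
\hat w(z)=\hat x(z)+i\phi(z,\hat x(z)),\qquad \Theta_q(z)=\Theta(z,\hat x(z)),\\
M(t)=\int_{D_t}\Theta_q\,dA,\qquad N(t)=\int_0^t\frac{M(t')}{t'}\,dt'=\int_{D_t}\Theta_q\log\frac t{|z|}\,dA.
\end{gather*}

We call a function $\nu\ge0$ on $D_1$ \emph{negligible} if $\int\nu\,dA\le CL^{-2}$ and $\nu\le C\exp(3L^2)$. Its potential $\Psi_\nu(z)=\int\log|z-\zeta|\,\nu(\zeta)\,dA(\zeta)$ then satisfies
\begin{equation}\label{eq:negligible}
|\Psi_\nu|\le C,\qquad\Lev\Psi_\nu\ge\nu|dz|^2\qquad\text{on }D_1.
\end{equation}

\begin{lemma}\label{lem:chart}
Let $e^{-2L}\le s\le\rho\le L^{-100}$ and $M(\rho)\le s$. Let $u\le0$ solve $\Delta u=2\pi\Theta_q$ on $D_\rho$ with zero boundary values. There is a holomorphic function $H$ on $D_{\rho/2}$, with $|H'|\le C$, such that the following holds for $W=\kappa(w-H(z))$, where $\kappa=1-i\phi_x(q)$.
\begin{itemize}
\item[(a)] On $D_{\rho/2}$, the function $|H-\hat w|+|u|$ is at most $CsL$, and its mean value is at most $Cs$.
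\item[(b)] $|r-(u(z)-\Im W)|\le sL^{-10}$ on $\{|z|<\rho/2,\ |W|<sL^{20}\}$.
\item[(c)] On the same set, $|dW|^2\le C|\partial r|^2+s^2L^4\nu(z)|dz|^2$ with $\nu$ negligible.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds for $u$ hold because $\Theta_q$ is bounded and has mass at most $s$ on $D_\rho$.

Put $m(\theta)=\int_0^\rho\Theta_q(te^{i\theta})t\,dt$, so that $\int m\,d\theta\le s$. Since $w$ is a CR function on $\partial\Omega$, the form $dw$ is there a combination of $dz$ and $\vartheta$. Thus \eqref{eq:variation} gives
\[
|\hat w_{\bar z}(te^{i\theta})|\le C\min\{1,m(\theta)/t\}.
\]
Let $h$ be the Cauchy transform of $\one_{D_\rho}\hat w_{\bar z}$. Then $|h|\le C\rho$, the mean of $|h|$ over $D_\rho$ is at most $Cs$, and
\[
|h(z)|\le Cs+C\int_0^{2\pi}m(\theta)\int_0^\rho\frac{dt}{\max\{s,|t-|z||\}}\,d\theta\le CsL.
\]
The function $H_0=\hat w-h$ is holomorphic on $D_\rho$, and $|H_0'|\le C$ on $D_{0.9\rho}$.

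Set $v(z)=r(z,H_0(z))$, so that $|v|\le C|h|$. The tangent vector to the graph of $H_0$ is $Z+(v_z/r_w)\partial_w$. As $\Theta$ is Lipschitz,
\[
\Delta v=2\pi\Theta_q+O(sL+|\nabla v|)\qquad\text{on }D_{0.9\rho}.
\]
Multiply by $v$ times the square of a cutoff and integrate by parts. This yields $\|\nabla v\|_{L^2(D_{0.8\rho})}\le CsL$. Hence $\Delta(v-u)$ has $L^2$ norm at most $CsL$ on $D_{0.8\rho}$, and its Green potential on that disc is $O(\rho sL)$. Therefore
\[
v=u+\Im H_1+O(\rho sL),
\]
with $H_1$ holomorphic on $D_{0.8\rho}$ and $\Re H_1(0)=0$. The mean of $|\Im H_1|$ is at most $Cs$, so $|H_1|+\rho|H_1'|\le Cs$ on $D_{\rho/2}$.

Take $H=H_0+H_1/\kappa$. Then (a) holds. With $\omega=w-H_0(z)$, Taylor's formula gives
\begin{align*}
r&=v-\Im(\kappa\omega)+O((\rho+|\omega|)|\omega|),\\
\partial r&=r_w\,d\omega+(v_z+O(|\omega|))\,dz.
\end{align*}
Since $\kappa\omega=W+H_1$, the first identity proves (b). The second proves (c) with $\nu=Cs^{-2}L^{-4}(|\nabla v|^2+s^2\rho^{-2})\one_{D_{\rho/2}}$.
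\end{proof}

\section{Spirals and bounded plurisubharmonic functions}\label{sec:spirals}

In this section $q$ is fixed, $z(q)=0$, and
\begin{equation}\label{eq:range}
e^{-2L}\le s\le\rho\le L^{-100},\qquad L^{-4}\rho\le t_0\le\rho,\qquad n\ge1.
\end{equation}
Let $\mathcal Z$ be the cylinder $\{|z|<c_0,\ |x-x(q)|<c_0\}$.

\begin{lemma}\label{lem:hardy}
Suppose that $M(\rho)\ge s/n$. There is an open set $Q\subset\{|z|<t_0,\ |x-\hat x(z)|<2s\}$ of volume $\asymp t_0^2s$ such that
\[
\frac1{t_0^2}\int_Qf^2\le Cn\log L\int_{\mathcal Z}|\nabla_bf|^2,\qquad f\in H_0^1(\mathcal Z).
\]
\end{lemma}

\begin{proof}
After a rotation, the lower half of $D_\rho$ carries at least half of $M(\rho)$. Put $\omega(t)=1+\log^+(t/\rho)$, and consider the curves
\[
\gamma_\lambda(t)=te^{i\lambda\omega(t)},\qquad0\le t\le c_0,\quad0<\lambda<\pi.
\]
They have bounded speed. For $|\xi|<s$, let $\Gamma(t,\lambda,\xi)=(\gamma_\lambda(t),x(t,\lambda,\xi))$ be the lift starting at height $x(q)+\xi$. The Jacobian of $\Gamma$ is $\asymp t\omega(t)$. We claim that $\Gamma$ has multiplicity at most $Cn$.

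A point $z\neq0$ determines $t$, and the values of $\lambda$ with $\gamma_\lambda(t)=z$ form a progression with step $2\pi/\omega(t)$. Let $\lambda<\lambda'$ be consecutive values. Then $\omega(t)\ge2$. For $\lambda'\le\beta\le\lambda+2\pi$, consider the curve $t'\mapsto t'e^{i\theta(t',\beta)}$, $0\le t'\le t$, where
\[
\theta(t',\beta)=\lambda'\omega(t')+(\beta-\lambda')\frac{\omega(t)-\omega(t')}{\omega(t)-1}.
\]
These curves have bounded speed and join $0$ to $z$. The first is $\gamma_{\lambda'}$ and the last is $\gamma_\lambda$. Moreover $J=t'\partial_\beta\theta\ge0$. For $t'\le\rho$ they are radial and sweep out the lower half of $D_\rho$. At the common endpoint, $\vartheta(\partial_\beta)=\partial_\beta x$. Integrating \eqref{eq:variation} in $\beta$, we get
\[
x(t,\lambda,0)-x(t,\lambda',0)\ge cM(\rho)\ge cs/n.
\]
On the other hand, $x(t,\lambda,\xi)$ is strictly increasing in $\xi$ and differs from $x(t,\lambda,0)$ by at most $Cs$. The claim follows.

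Let $f\in C_0^\infty(\mathcal Z)$ and $t_0/2<t<t_0$. By the Cauchy--Schwarz inequality,
\[
f(\Gamma(t,\lambda,\xi))^2\le C\int_{t_0/2}^{c_0}\frac{dt'}{t'\omega(t')}\int_0^{c_0}|\nabla_bf|^2(\Gamma(t',\lambda,\xi))\,t'\omega(t')\,dt'.
\]
The first integral equals $\log(2\rho/t_0)+\log\omega(c_0)\le C\log L$. Integrate in $\lambda$ and $\xi$, average in $t$, and use the claim. This proves the lemma with $Q=\Gamma(\{t_0/2<t<t_0\})$.
\end{proof}

\begin{proposition}\label{prop:psh}
Assume \eqref{eq:range}, and that $M(\rho)\ge s/n$ or $\rho=L^{-100}$. There are a set $E\subset D_{t_0}$ of area at least $ct_0^2$ and a plurisubharmonic function $\Phi$ on $\{r<3s\}\cap B(q,c_0/2)$ such that $|\Phi|\le C$ and
\begin{equation}\label{eq:hessian}
\Lev\Phi\ge\frac{\one_E(z)}{n\log L}\,\frac{|dz|^2}{t_0^2}+\frac{|\partial r|^2}{s^2}
\end{equation}
on $\{|z|<\rho,\ |x-\hat x(z)|<3s,\ |r|<3s\}$. On this set $\Phi$ is of class $C^2$.
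\end{proposition}

\begin{proof}
By \eqref{eq:levi},
\begin{equation}\label{eq:exp}
\Lev e^{r/s}\ge e^{r/s}\Big(\frac{|\partial r|^2}{2s^2}+\frac{\Theta}{s}|dz|^2-C|dz|^2\Big).
\end{equation}
If $\rho=L^{-100}$, we take $E=D_{t_0}$ and a constant multiple of
\[
(\log L)^{-1}\log(|z|^2+t_0^2)+e^{r/s}+C|z|^2.
\]
So assume $M(\rho)\ge s/n$, and put $\Lambda=n\log L$.

We first construct a subsolution on the boundary. Choose a smooth function $0\le h\le t_0^{-2}\one_Q$ with $\int h\asymp s$. The operator $P=-\sum X_j^*X_j+s^2\partial_x^2$ is elliptic. Let $G\in H_0^1(\mathcal Z)$ solve $PG=-h$. Then $G\ge0$ and $G\in C^2(\mathcal Z)$. By Lemma~\ref{lem:hardy},
\[
\Big(\int hG\Big)^2\le Cs\int hG^2\le Cs\Lambda\int|\nabla_bG|^2\le Cs\Lambda\int hG.
\]
Thus $\int hG\le Cs\Lambda$. The function $\psi=e^{-G/\Lambda}$ satisfies $0<\psi\le1$, and Jensen's inequality gives $\int h\psi\ge cs$. Since $\int h\psi\,dx\le4st_0^{-2}$ for each $z$, there is a set $E\subset D_{t_0}$ of area at least $ct_0^2$ on which
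\begin{equation}\label{eq:E}
\int h\psi\,dx\ge cst_0^{-2}.
\end{equation}
The chain rule gives $P\psi\ge h\psi/\Lambda+|\nabla_b\psi|^2$, so that
\begin{equation}\label{eq:subsolution}
(X_1^2+X_2^2+s^2\partial_x^2)\psi\ge\frac{h\psi}{\Lambda}+\frac34|\nabla_b\psi|^2-C.
\end{equation}

Next we mollify in $x$. Put $k(x,\xi)=s^{-1}\chi((x-\xi)/(10s))^2$ and
\[
\tilde\psi(z,x)=\int k(x,\xi)\psi(z,\xi)\,d\xi,\qquad I(z,x)=\int k(x,\xi)|\nabla_b\psi|^2(z,\xi)\,d\xi.
\]
For any kernel $k'$ with compact support in $\xi$, integration by parts shows that
\[
X_j\int k'\psi\,d\xi=\int k'X_j\psi\,d\xi+\int(Y_jk')\psi\,d\xi,
\]
where $Y_jk'=\partial_jk'+a_j(z,x)\partial_xk'+\partial_\xi(a_j(z,\xi)k')$. As $a_j\in C^2$ and $|x-\xi|\le10s$ on the support of $k$,
\[
|Y_jk|+s|k_x|\le C\sqrt{k/s},\qquad |Y_j^2k|+s|Y_jk_x|+s^2|k_{xx}|\le C/s.
\]
Together with \eqref{eq:subsolution} and the Cauchy--Schwarz inequality, these bounds yield
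\begin{gather*}
(X_1^2+X_2^2)\tilde\psi\ge\frac1\Lambda\int kh\psi\,d\xi+\frac I2-C,\\
|X_j\tilde\psi_x|\le\frac Cs(1+\sqrt I),\qquad s|\tilde\psi_x|+s^2|\tilde\psi_{xx}|\le C.
\end{gather*}

Regard $\tilde\psi$ as a function of $(z,w)$ which is independent of $y$. By \eqref{eq:bracket},
\[
\Lev\tilde\psi(Z)=Z\bar Z\tilde\psi-\tfrac12(Z\bar b)\tilde\psi_x=\tfrac14(X_1^2+X_2^2)\tilde\psi+O(\Theta/s).
\]
In the frame $(Z,\partial_w)$, the other entries of the Levi matrix are $\frac12Z\tilde\psi_x$, its conjugate, and $\frac14\tilde\psi_{xx}$. The term $I$ absorbs the mixed entries, and we find
\[
\Lev\tilde\psi\ge\Big(\frac1{4\Lambda}\int kh\psi\,d\xi-C-\frac{C\Theta}{s}\Big)|dz|^2-\frac{C}{s^2}|\partial r|^2.
\]
By \eqref{eq:exp}, adding $C_1e^{r/s}+C_2|z|^2$ with large $C_1,C_2$ removes the negative terms on $\{-5s<r<3s\}$ and leaves $|\partial r|^2/s^2$ to spare. Put
\[
\Phi=\max\{\tilde\psi+C_1e^{r/s},\ C_1e^{-4}+1\}+C_2|z|^2.
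\]
The maximum is the constant where $r<-4s$, and the first entry where $r>-3s$. Thus $\Phi$ is plurisubharmonic. If $|x-\hat x(z)|<3s$, then $k(x,\cdot)=1/s$ on the support of $h(z,\cdot)$. In view of \eqref{eq:E}, a constant multiple of $\Phi$ satisfies \eqref{eq:hessian}.
\end{proof}

\section{The Bergman kernel on the diagonal}\label{sec:kernel}

Let $d=\delta(p)=e^{-L}$, and use the coordinates of Theorem~\ref{thm:kernel}, so that $r(p)=-d$. Form $M$ and $N$ with $q=p$. Let $R$ be the largest number not exceeding $L^{-103}$ with $N(R)+M(R)\le d$, and define
\[
\sigma=\sigma(p)=d-N(R).
\]
Then $R\ge c\sqrt d$ and $M(R)\le\sigma$, with equality if $R<L^{-103}$. Since $N(R)\le Cd^2+LM(R)$, we have $d/(2L)\le\sigma\le d$.

Apply Lemma~\ref{lem:chart} with $(\rho,s)=(R,\sigma)$. As $u(0)=-N(R)$, the number $W_p=W(p)$ satisfies $|\Im W_p-\sigma|\le\sigma L^{-10}$. Hence
\begin{equation}\label{eq:polydisc}
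\Pi=\{|z|<R/2,\ |W-W_p|<\sigma/2\}\subset\{r<-\sigma/3\}.
\end{equation}
The mean of $u$ on $|z|=R/4$ is at least $-M(R)\log4$. So there is a point $p'$ with
\begin{equation}\label{eq:pprime}
|z(p')|=R/4,\qquad W(p')=W_p,\qquad\delta(p')\le3\sigma.
\end{equation}

\begin{proposition}\label{prop:lower}
$K_\Omega(p)\ge L^{-C}(Rd)^{-2}$.
\end{proposition}

\begin{proof}
If $R=L^{-103}$, this follows from the Ohsawa--Takegoshi bound $K_\Omega\ge c\delta^{-2}$ \cite{OT87}. Assume that $R<L^{-103}$, so that $M(R)=\sigma$. Put
\[
\rho=RL^3,\qquad s=dL^3\le2\sigma L^4,\qquad B_0=B(p,L^{-99}).
\]
We use H\"ormander's estimate in the following form (see \cite{H90,B05}). If $\varphi$ is plurisubharmonic on a pseudoconvex open set and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $|\bar\alpha|^2\le A\Lev\varphi$, then $\bar\partial v=\alpha$ has a solution with
\[
\int|v|^2e^{-\varphi}\le A\int_{\operatorname{supp}\alpha}e^{-\varphi}.
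\]
With a cutoff and the weight $4\log|\cdot-p|+|\cdot-p|^2$, it gives $K_\Omega(p)\ge L^{-C}K_{\Omega\cap B_0}(p)$. It therefore suffices to find a holomorphic function $F$ on $\Omega\cap B_0$ with
\begin{equation}\label{eq:goal}
|F(p)|\ge c,\qquad\int_{\Omega\cap B_0}|F|^2\le L^CR^2d^2.
\end{equation}

\emph{Case 1: $M(\rho)\ge s$.} Keep the coordinate $W$ of \eqref{eq:polydisc}, and put
\[
\mathcal B=\{|z|<R/2,\ |W-W_p|<s\},\qquad\omega=\frac{|z|^2}{R^2}+\frac{|W-W_p|^2}{s^2}.
\]
Apply Proposition~\ref{prop:psh} with $n=1$ and $t_0=c_1R$, where $c_1$ is a small constant. By Lemma~\ref{lem:chart}(a), inequality \eqref{eq:hessian} holds on $\mathcal B$.

Let $\lambda_0(z)$ be the mean of $\log(|z-\zeta|/t_0)$ over $\zeta\in E$. Then $|\lambda_0-\log(1+|z|/t_0)|\le C_0$, with $C_0$ independent of $c_1$. Put
\[
\lambda=\lambda_0+(2C_0+10)|W-W_p|^2/s^2,
\]
and fix $c_1$ so small that $\lambda\ge C_0+10$ on $\partial\mathcal B$. On $\mathcal B\cap\{\lambda\ge C_0+2\}$ we have $\omega\asymp1$, so $\varepsilon|\log\omega|<1$ there for some constant $\varepsilon\in(0,1)$. The function
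\[
\lambda'=\begin{cases}C_0+5+\varepsilon\log\omega,&\lambda<C_0+3,\\ \max\{\lambda,\ C_0+5+\varepsilon\log\omega\},&\lambda\ge C_0+3,\end{cases}
\]
is plurisubharmonic on $\mathcal B$ and equals $\lambda$ near $\partial\mathcal B$.

By \eqref{eq:negligible}, \eqref{eq:hessian} and Lemma~\ref{lem:chart}(c), there is a negligible $\nu$ such that $\Phi_1=C(\log L)(\Phi+\Psi_\nu)$ satisfies
\[
\Lev(\Phi_1-\lambda)\ge L^{-2}R^{-2}|dz|^2+s^{-2}|dW|^2\qquad\text{on }\mathcal B.
\]
Extend $\lambda'-\lambda$ by zero. Then $\varphi=\frac2\varepsilon(\Phi_1+\lambda'-\lambda)$ is plurisubharmonic on the pseudoconvex set $\{r<3s\}\cap B_0$. It satisfies $\varphi\le C\log L$, and $e^{-\varphi}$ is not integrable at $p$.

Let $\chi_0=\chi(2z/R)\chi((W-W_p)/s)$. On the support of $\bar\partial\chi_0$ we have $\varphi\ge-C\log L$. H\"ormander's solution of $\bar\partial v=\bar\partial\chi_0$ vanishes at $p$, and $F=\chi_0-v$ satisfies \eqref{eq:goal}.

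\medskip
\emph{Case 2: $M(\rho)<s$.} Now let $u$ and $W$ be given by Lemma~\ref{lem:chart} for the pair $(\rho,s)$. We construct a weight in which the Levi mass near $p$ has been moved to the line $z=0$.

Divide $[R,2R]$ into $\lceil L^6\rceil$ equal intervals. One of them, $[R',R'']$, satisfies $M(R'')-M(R')\le2\sigma L^{-2}$. Put
\[
m=M(R')\in[\sigma,s],\qquad U(z)=\int_{D_{R'}}\log\frac{|z-\zeta|}{R}\,\Theta_p(\zeta)\,dA(\zeta).
\]
On $D_{R''}$ we have $-CmL\le U\le Cm$. By \eqref{eq:negligible} we also have $u=U+\Im H_2+O(\sigma)$ there, with $H_2$ holomorphic. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_{D_{R''}}e^{-2U/m}\,dA\le C\int_{D_{R''}}e^{-(2-2/L)U/m}\,dA\le CLR^2.
\end{equation}
Set
\[
T=sL^{12},\qquad T'=10TL^6,\qquad\tau=\frac{1+L^{-6}}{m},\qquad\gamma=\frac{\tau}{2T'}.
\]
Notice that $\gamma T^2\ge L^6/20$ and $\tau T'\le CL^{22}$. On the pseudoconvex set $\Omega^+=\{r<3T\}\cap B_0$ define
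\[
\varphi_1=\frac{\tau}{T'}\big((r+T')_+^2-T'^2\big).
\]
Then $\varphi_1\le0$ on $\Omega\cap B_0$. By Lemma~\ref{lem:chart}(a) and (b), on $\mathcal B=\{|z|<R'',\ |W|<2T\}\subset\Omega^+$ we have
\begin{equation}\label{eq:phi1}
\varphi_1=\log|f|^2+\frac{2U}{m}+\gamma|W|^2+O(1),\qquad f=\exp\Big(i\tau W-\frac{iH_2}{m}-\frac{\gamma W^2}{2}\Big).
\end{equation}
Since $|W(p)|\le CsL$ and $U(0)=-N(R')+O(m)$,
\begin{equation}\label{eq:fp}
\log|f(p)|^2=\frac2m(N(R')-d)+O(1)\ge-\frac{2\sigma}{m}-C\ge-C.
\end{equation}

Let $\varepsilon=\exp(-L^2)$ and
\[
\psi(z)=\chi(4z/\rho)\Big(\log\frac{|z|^2+\varepsilon^2}{R^2}-\frac{2U(z)}{m}\Big).
\]
Where $|z|\asymp\rho$, the derivatives of order $j\le2$ of the bracket are $O(L^{-3}\rho^{-j})$. Therefore
\[
\psi_{z\bar z}\ge-\frac\pi m\Theta_p-CL^{-3}\rho^{-2}\one_{D_\rho},\qquad|\psi|\le CL^2,
\]
and $\int|\nabla\psi|^2\le\|\psi\|_\infty\|\Delta\psi\|_1\le CL^2$. In particular, $L^{-4}|\nabla\psi|^2$ is negligible.

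On $\{|z|<\rho/2,\ |W|<T\}$, the Cauchy--Schwarz inequality now gives
\[
\Lev\big(\chi(W/T)\psi\big)\ge-\Big(\frac\pi m\Theta_p+\nu_1\Big)|dz|^2-\frac{CL^4}{T^2}|dW|^2
\]
with $\nu_1$ negligible. On the same set $d\varphi_1/dr\ge2/m$ and $\Theta\ge\Theta_p-CT$, so \eqref{eq:levi} gives
\[
\Lev\varphi_1\ge\Big(\frac\pi m\Theta_p-CL^{22}\Big)|dz|^2+\gamma|\partial r|^2.
\]
Everywhere on $\Omega^+$ we have $\Lev\varphi_1\ge-CL^{22}|dz|^2$, and $L^{22}\one_{\{|z|<L^{-99}\}}$ is negligible. By Lemma~\ref{lem:chart}(c) and the bound for $\gamma T^2$, there is thus a negligible $\nu$ such that
\[
\varphi=\varphi_1+\chi(W/T)\psi+L^{-1}\log|z|^2+\Psi_\nu
\]
is plurisubharmonic on $\Omega^+$, and
\[
\Lev\varphi\ge L^{-2}R^{-2}|dz|^2+T^{-2}|dW|^2\qquad\text{on }\{|z|<R,\ |W|<T\}.
\]
By \eqref{eq:phi1}, on $\mathcal B$,
\begin{equation}\label{eq:phi}
\begin{split}
\varphi={}&\log|f|^2+\gamma|W|^2+\big(1-\chi(W/T)\big)\frac{2U}m\\
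&+\chi(W/T)\log\frac{|z|^2+\varepsilon^2}{R^2}+\frac{\log|z|^2}{L}+O(1).
\end{split}
\end{equation}

Let $\chi_0=\chi(z/R)\chi(W/T)$. Where $R/2\le|z|\le R$ and $|W|\le T/2$, we have $|f|^2e^{-\varphi}\le C$. Where $|z|\le R$ and $T/2\le|W|\le T$, we have $|f|^2e^{-\varphi}\le\exp(CL^2-cL^6)|z|^{-2/L}$. Hence $\bar\partial v=f\bar\partial\chi_0$ has a solution on $\Omega^+$ with
\begin{equation}\label{eq:v}
\int_{\Omega^+}|v|^2e^{-\varphi}\le CL^2R^2T^2.
\end{equation}
Put $F=\chi_0f-v$. On $\{|z|<\varepsilon,\ |W-W(p)|<s\}$, the function $v/f$ is holomorphic and $|f|^2e^{-\varphi}\ge cR^2\varepsilon^{-2}e^{2L}$. The mean value inequality gives $|v(p)/f(p)|^2\le L^Ce^{-2L}$. By \eqref{eq:fp}, $|F(p)|\ge c$.

It remains to bound the norm of $F$. Let $\mathcal B'=\{|z|<(R'+R'')/2,\ |W|<T\}$. On $(\Omega\cap B_0)\setminus\mathcal B'$ we have $F=-v$ and $\varphi\le C\log L$, so \eqref{eq:v} controls this part. By \eqref{eq:phi} and \eqref{eq:v},
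\[
\int_{\mathcal B}|F/f|^2e^{-\gamma|W|^2}\le CL^2R^2T^2.
\]
The mean value inequality in $z$, on discs of radius $(R''-R')/2$, shows that
\[
\int_{|W|<T}|F/f|^2e^{-\gamma|W|^2}\,dA(W)\le L^CT^2,\qquad|z|<(R'+R'')/2.
\]
On $\Omega\cap\mathcal B'$ we have $|f|^2\le Ce^{-2U/m-\gamma|W|^2}$, because $\varphi_1\le0$. With \eqref{eq:jensen}, this gives $\int_{\Omega\cap\mathcal B'}|F|^2\le L^CR^2T^2$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By \eqref{eq:polydisc}, $K_\Omega(p)\le C(R\sigma)^{-2}\le CL^2(Rd)^{-2}$. Clearly $R\le R(p)$. If $R<L^{-103}$, then $N(t)>N(R)+M(R)=d$ for $t>eR$, so $R(p)\le eR$. Otherwise $R(p)\le L^{103}R$. Proposition~\ref{prop:lower} completes the proof.
\end{proof}

\section{Concentration of the normalized kernel}\label{sec:mass}

\begin{lemma}\label{lem:convex}
Let $v<0$ be plurisubharmonic on $\Omega$ with $v(p)<-1$. For $0<t<1$,
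\[
\int_{\{v\ge-t\}}|k_p|^2\,dV\le t\log\frac{K_{\{v<-1\}}(p)}{K_\Omega(p)}.
\]
\end{lemma}

\begin{proof}
The set $\{(\zeta,\lambda)\in\Omega\times\C:v(\zeta)+\Re\lambda<0\}$ is pseudoconvex. By Berndtsson's theorem \cite{Be06}, the logarithm of the Bergman kernel of its slices is plurisubharmonic. Thus $a(t)=\log K_{\{v<-t\}}(p)$ is convex on $[0,1]$. Using $k_p$ as a test function, we get
\[
\int_{\{v<-t\}}|k_p|^2\,dV\ge e^{a(0)-a(t)}\ge1-t(a(1)-a(0)).\qedhere
\]
\end{proof}

Keep the notation of \S\,\ref{sec:kernel}, and put
\[
\ell=\log L,\qquad g=g_\Omega(\cdot,p'),
\]
with $p'$ as in \eqref{eq:pprime}. By \cite{DF77}, there is a continuous plurisubharmonic function $\varrho$ on $\Omega$ with $-\varrho\asymp\delta^\eta$ for some $\eta>0$. B\l ocki's inequality \cite{B93} states that
\[
\int_\Omega g^2(dd^cv)^2\le C|v(p')|
\]
for plurisubharmonic $v$ with $-1\le v\le0$. As in \cite[\S\,3]{CX26}, we apply it to $\max\{v,C\varrho/S^\eta\}$ and obtain
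\begin{equation}\label{eq:capacity}
\int_{\{\delta>S/8\}}g^2(dd^cv)^2\le C(\sigma/S)^\eta,\qquad S>0.
\end{equation}

\begin{proposition}\label{prop:interior}
There is a constant $A$ such that, for every square integrable holomorphic function $f$ on $\Omega$,
\[
\int_{\{g<-\ell^{-2},\ \delta\ge\ell^A\sigma\}}|f|^2\,dV\le L^{-1}\int_\Omega|f|^2\,dV.
\]
\end{proposition}

\begin{proof}
Assume $\|f\|=1$, and fix $A\ge2$ with $A\eta\ge12$. On $\{\delta\ge L^{-200}\}$ we have $|f|^2\le CL^{800}$. By \eqref{eq:capacity} with a quadratic $v$, the part of this set where $g<-\ell^{-2}$ has volume at most $L^Ce^{-\eta L}$. Its contribution is $o(L^{-1})$.

The remaining region is covered by $O(L)$ layers
\[
\mathcal A_S=\{S\le\delta\le2S\},\qquad\ell^A\sigma\le S\le L^{-200}.
\]
It suffices to prove
\begin{equation}\label{eq:layer}
\int_{\mathcal A_S\cap\{g<-\ell^{-2}\}}|f|^2\le CLe^{-c\ell^2}.
\end{equation}
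We may work in one of finitely many patches. Put $s=S/\ell^2$. For $q\in\mathcal A_S$, let $\rho=\rho_q$ be the largest number not exceeding $L^{-100}$ with $M(\rho)\le s$, where $M$ is formed at $q$. Then $\rho\ge S$. Take $u,H,W$ from Lemma~\ref{lem:chart}, and put
\begin{align*}
B_q&=\{|z-z(q)|<\rho/8,\ |W|<SL\},\\
B_q^*&=\{|z-z(q)|<\rho/4,\ |W|<2SL\}.
\end{align*}
Notice that $|W(q)|\le SL/10$. We first prove that
\begin{equation}\label{eq:local}
\int_{B_q\cap\mathcal A_S\cap\{g<-\ell^{-2}\}}|f|^2\le Ce^{-c\ell^2}\int_{B_q^*\cap\Omega}|f|^2.
\end{equation}
Let $z(q)=0$. By Lemma~\ref{lem:chart}(b), on $B_q\cap\mathcal A_S$ we have $7S/8<\Im W-u<4S$.

\medskip
\emph{Step 1: the part where $\Im W\ge S/2$.} For real $\xi$ with $|\xi|\le SL$, consider the rectangles
\begin{align*}
Q_\xi&=\{|\Re W-\xi|\le S,\ S/2\le\Im W\le4S\},\\
Q_\xi^*&=\{|\Re W-\xi|<2S,\ S/4<\Im W<5S\}.
\end{align*}
Since $u\le0$, we have $D_{\rho/4}\times Q_\xi^*\subset\Omega$.

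Move $q$ by $\Re(\xi/\kappa)$ in the $x$-direction. This changes $\hat x$ by $\Re(\xi/\kappa)+O(\rho SL)$, and $M(\rho)$ by $O(\rho^2SL)$. So Proposition~\ref{prop:psh} applies at the new point, with $S$ in place of $s$, $n=2\ell^2$ and $t_0=\rho/8$. By taking the maximum with $C(|\cdot-q|^2-c_0^2/16)$, we extend $\Phi$ to a bounded plurisubharmonic function on $\Omega$ without changing it on $B_q^*\cap\Omega$.

Remove from $E$ the points where $|H-\hat w|+|u|>S/10$. By Lemma~\ref{lem:chart}(a), the remaining set $E'$ has area at least $c\rho^2$. On $E'\times\{|W-\xi-iS|<S/2\}$ we have $\delta>S/8$, and \eqref{eq:hessian} holds. This set therefore has $(dd^c\Phi)^2$-mass at least $c\ell^{-3}$. By \eqref{eq:capacity} it contains a point where
\[
g^2\le C\ell^{3-A\eta}\le\ell^{-8}.
\]
Thus $\ell^4g$ is negative and plurisubharmonic on $D_{\rho/4}\times Q_\xi^*$, and it is at least $-1$ somewhere in $D_{\rho/8}\times Q_\xi$. After rescaling, such functions form a compact family. They are therefore uniformly exponentially integrable on compact sets (cf.\ \cite[\S\,4.4]{H90}), and
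\[
\operatorname{Vol}\big(\{g<-\ell^{-2}\}\cap(D_{\rho/8}\times Q_\xi)\big)\le Ce^{-c\ell^2}\rho^2S^2.
\]
On $D_{\rho/8}\times Q_\xi$ we have $|f|^2\le C(\rho S)^{-2}\int_{D_{\rho/4}\times Q_\xi^*}|f|^2$. Summing over $\xi\in S\mathbb Z$ with $|\xi|\le SL$ gives the required bound for this part.

\medskip
\emph{Step 2: the part where $\Im W<S/2$.} We have
\[
\min_{|z|=t}u\ge\int_{D_\rho}\log\frac{|t-|\zeta||}{2\rho}\,\Theta_q(\zeta)\,dA(\zeta).
\]
Averaging in $t$, we find $t_1\in(\rho/8,\rho/4)$ such that $u\ge-Cs$ on $|z|=t_1$.

Fix $W$. For $\lambda\le\Im W-3S/4$, put
\[
V_\lambda=\{z\in D_{t_1}:u<\lambda\},\qquad I(\lambda)=\int_{V_\lambda}|f(z,W)|^2\,dA(z).
\]
Then $V_\lambda\Subset D_{t_1}$ and $\overline{V_\lambda}\times\{W\}\subset\Omega$. By the maximum principle, the components of $V_\lambda$ are simply connected. Since $u\in C^2$, almost every $\lambda$ is a regular value. Carleman's isoperimetric inequality \cite{Ca21} and the coarea formula give, for almost every $\lambda$,
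\[
4\pi I(\lambda)\le\Big(\int_{\partial V_\lambda}|f|\Big)^2\le I'(\lambda)\int_{\partial V_\lambda}|\nabla u|\le2\pi s\,I'(\lambda).
\]
As $I$ is nondecreasing, it follows that
\[
I(\Im W-7S/8)\le e^{-\ell^2/4}\,I(\Im W-3S/4).
\]
The slice of $B_q\cap\mathcal A_S$ at $W$ lies in $V_{\Im W-7S/8}$. Integration in $W$ completes the proof of \eqref{eq:local}.

\medskip
\emph{Step 3: covering.} Divide the points $q$ into $O(L)$ classes, in each of which $\rho\le\rho_q<1.1\rho$ for some fixed $\rho$. In one class choose points $q_i=(z_i,w_i)$ successively, with $q_i\notin B_{q_j}$ for $j<i$, until the class is covered. The process ends because the functions $H_i'$ are uniformly bounded. We claim that the sets $B_{q_i}^*$ have bounded overlap.

Consider those which contain a given point $(z_*,w_*)$. After dividing them into a bounded number of groups, we may assume that $|z_i-z_j|<\rho/100$. The graphs of $H_i$ and $H_j$ lie in $\{|r|\le SL\}$. So $h=H_i-H_j$ satisfies
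\[
|\Im h|\le|\Re h|/100+2SL\qquad\text{on }|z-z_j|<0.49\rho.
\]
Thus $h^2+C(SL)^2$ has positive real part on this disc. Also $|h(z_*)|\le4SL$ and $|z_*-z_j|<0.3\rho$. The Schwarz lemma now gives $|h|+\rho|h'|\le CSL$ on $|z-z_j|<\rho/10$.

Fix an index $j_0$ in the group. The points
\[
\Big(\frac{z_i-z_{j_0}}{\rho},\ \frac{w_i-H_{j_0}(z_i)}{SL}\Big)
\]
lie in a fixed bounded set. Suppose that two of them, with indices $j<i$, were within a sufficiently small constant of each other. The bound for $H_j'-H_{j_0}'$ and the inequality $|w_j-H_j(z_j)|\le SL/10$ would then give $q_i\in B_{q_j}$, which is excluded. So the points are uniformly separated, and the claim follows. Summing \eqref{eq:local} proves \eqref{eq:layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Let $\Pi'$ be the polydisc \eqref{eq:polydisc} with both radii halved. By Proposition~\ref{prop:lower},
\[
K_{\Pi'}(p)\le C(R\sigma)^{-2}\le L^CK_\Omega(p).
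\]
On $\Pi'$ we have $\varrho<-c\sigma^\eta$, and also $g\le g_\Pi(\cdot,p')<-c$. Apply Lemma~\ref{lem:convex} to $\varrho/(c\sigma^\eta)$ and to $g/c$. This gives
\[
\int_{\{\delta\le\ell^{-2/\eta}\sigma\}}|k_p|^2\le\frac C\ell,\qquad\int_{\{g\ge-\ell^{-2}\}}|k_p|^2\le\frac C\ell.
\]
By the second inequality and Proposition~\ref{prop:interior}, the mass of $|k_p|^2dV$ on $\{\delta\ge\ell^A\sigma\}$ is also at most $C/\ell$.
\end{proof}

\section{The distance estimate}\label{sec:distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\log_3=\log\log\log$. Choose $\delta_0<\delta(p_0)$ so small that Theorem~\ref{thm:mass} applies, with right side at most $1/100$, whenever $\delta\le\delta_0$.

Let $q,q'$ be two such points with $d_{B,\Omega}(q,q')\le1$. Kobayashi's embedding \cite{K59} gives
\[
d_{B,\Omega}(q,q')\ge\arccos|\langle k_q,k_{q'}\rangle|,
\]
so that $|\langle k_q,k_{q'}\rangle|>1/2$. If the ranges of $\delta$ assigned to $q$ and $q'$ by Theorem~\ref{thm:mass} were disjoint, this inner product would have modulus at most $1/5$. Hence
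\begin{equation}\label{eq:step}
\Big|\log\frac{\sigma(q)}{\sigma(q')}\Big|\le C\log_3\frac1{\delta(q)}+C\log_3\frac1{\delta(q')}.
\end{equation}

Take any curve of Bergman length $l$ from $p_0$ to $p$, where $\delta(p)<\delta_0$. It has a subarc from a point $q$ with $\delta(q)=\delta_0$ to a point $q'$ with $\delta(q')=\delta(p)$, along which $\delta(p)\le\delta\le\delta_0$. Cut this subarc into at most $l+1$ pieces of length at most $1$, and apply \eqref{eq:step} to each. Since $\sigma(q)\ge c$ and $\sigma(q')\le\delta(p)$,
\[
\log\frac1{\delta(p)}\le C+C(l+1)\log_3\frac1{\delta(p)}.
\]
This proves \eqref{eq:main}.
\end{proof}

\section{An upper bound for the Kobayashi distance}\label{sec:example}

Slow growth of invariant metrics in the normal direction was observed by Diederich--Herbort \cite{DH00}, and Edigarian \cite{E26} has found a smooth pseudoconvex domain in $\C^3$ which is not Kobayashi complete. The following elementary example in $\C^2$ suffices here.

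\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\lambda$ be a smooth radial subharmonic function on $\C$ with $\lambda(z)=\log|z|$ for $|z|\ge1$. Put $a_j=2^{-j}$ and
\[
\phi(z)=\sum_{j\ge5}\frac1{j!}\,\lambda\big(4^j(z-a_j)\big).
\]
The series converges locally uniformly with all its derivatives. Let $\theta$ be a smooth convex function which vanishes exactly on $(-\infty,A]$, with $A$ large. By Sard's theorem, for almost every $t>0$ the bounded open set
\[
\{\phi(z)-\Im w+t\theta(|z|^2+|w|^2)<0\}
\]
has smooth boundary. It is pseudoconvex. Let $\Omega$ be the component containing $p_0=(0,i\phi(0)+i)$. All the discs used below lie in a fixed bounded set, on which we may assume that the term $\theta$ vanishes. We call $\Im w-\phi(z)$ the height of $(z,w)$; on this set it is comparable to $\delta$.

Let $\zeta_j=a_j(1+i/8)$. We define points $p_j$ over $\zeta_j$ of height $(\log2)/j!$ inductively, starting with $\Re w(p_5)=0$.

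The function $\phi$ is harmonic on the sector $\{|z|<1,\ 0<\Re z<16\Im z\}$. So $p_{j-1}$ lies on a holomorphic graph of constant height over this sector. Along this graph we reach a point over $\zeta_j$ at bounded Kobayashi distance from $p_{j-1}$.

On the disc $\Delta_j=\{|z-a_j|<a_j/4\}$ we have $\phi=\Im F_j+\phi_j$, where $F_j$ is holomorphic and
\[
\phi_j(z)=\frac{\lambda(4^j(z-a_j))-\log2^{j-2}}{j!}<0,\qquad\phi_j(\zeta_j)=-\frac{\log2}{j!},\qquad-\phi_j(a_j)\asymp\frac j{j!}.
\]
In the coordinates $(z,W)$ with $W=w-F_j(z)$, the domain is given over $\Delta_j$ by $\Im W>\phi_j(z)$. After adding a real constant to $F_j$, the point just reached is $(\zeta_j,iy_j)$, where $y_j=(j-1)(\log2)/j!$. Consider the chain
\[
(\zeta_j,iy_j),\qquad(a_j,iy_j),\qquad q_j:=(a_j,0),\qquad p_j:=(\zeta_j,0).
\]
The first and third steps have bounded Kobayashi length, because $\Delta_j\times\{iy_j\}$ and $\Delta_j\times\{0\}$ lie in $\Omega$. So does the second, because $y_j\le C|\phi_j(a_j)|$. The total change of $\Re w$ from $p_{j-1}$ to $p_j$ is $O(2^{-j})$, so the construction stays in a fixed bounded set.

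Thus $d_{K,\Omega}(p_0,p_j)\le Cj$, while $L_j\asymp j\log j$ and $\delta(q_j)/\delta(p_j)\asymp j$. The disc $\Delta_j\times\{0\}$ gives $g_\Omega(p_j,q_j)\le-\log2$. The last assertion of the theorem follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
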